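\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{A short convergence proof for the least-squares approximation of exact controls for semilinear 1D wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"unch and Tr\'elat showed that a least-squares algorithm converges strongly, with order $1+s$, to an exact control for $y_{tt}-y_{xx}+g(y)=f1_\omega$, provided that $g'$ is $s$-H\"older continuous and grows at most like $\beta\log^2|x|$ with $\beta$ small. We give a short proof of their theorem. One trial step shows that the relative displacement of the iterates is controlled by the decrease of the residual. This inequality telescopes, and gives both the uniform bound and the convergence, from any initial guess. The estimate needed for the linearized equation is derived from the energy inequality and cut-off functions, with no duality or observability argument.
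\end{abstract}

\section{Introduction}

Set $\Omega:=(0,1)$ and $\omega:=(l_1,l_2)$ with $0\le l_1<l_2\le1$. Throughout, we fix $T>2\max(l_1,1-l_2)$ and write $Q_T:=\Omega\times(0,T)$, $q_T:=\omega\times(0,T)$, $\Sigma_T:=\partial\Omega\times(0,T)$. Given $(u_0,u_1)$ and $(z_0,z_1)$ in $\boldsymbol V:=H^1_0(\Omega)\times L^2(\Omega)$, a \emph{controlled pair} is a solution $(y,f)$, with $f\in L^2(q_T)$, of
\begin{equation}\label{wave}
\left\{
\begin{aligned}
&y_{tt}-y_{xx}+g(y)=f1_\omega &&\text{in }Q_T,\\
&y=0&&\text{on }\Sigma_T,\\
&(y,y_t)(\cdot,0)=(u_0,u_1),\quad (y,y_t)(\cdot,T)=(z_0,z_1)&&\text{in }\Omega.
\end{aligned}
\right.
\end{equation}
Zuazua \cite{Z} proved that such pairs exist if $g\in C^1(\R)$ and $\limsup_{|x|\to\infty}|g(x)|/(|x|\log^2|x|)$ is small enough; see \cite{CKL} for a weaker growth condition. His proof uses the Leray--Schauder degree and provides no algorithm.

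M\"unch and Tr\'elat \cite{MT20} proposed to minimize the $L^2$ norm of the residual of \eqref{wave} along Newton directions. They assume that $g\in C^1(\R)$ satisfies, for some $s\in(0,1]$ and $\alpha,\beta\ge0$,
\begin{equation}\label{hyp}
[g']_s:=\sup_{a\ne b}\frac{|g'(a)-g'(b)|}{|a-b|^s}<\infty,\qquad |g'(x)|\le\alpha+\beta\log^2(1+|x|)\quad\forall x\in\R.
\end{equation}
The second condition holds for some $\alpha$ whenever $\limsup_{|x|\to\infty}|g'(x)|/\log^2|x|<\beta$. Their main theorem concerns the iterates issued from $(y^\star,f^\star)$, the controlled pair with least control norm for $g=0$. It states that they converge strongly to a controlled pair, eventually with order $1+s$, if $\beta$ lies below a threshold $\beta^\star$ which depends on the data. In \cite{MT22}, the same authors allow any initial guess, under a threshold $\beta^0(s)$ independent of the data. The method was carried over to higher dimensions in \cite{LM} and to Neumann controls in \cite{Cl}. A different sequence, obtained from the Banach fixed point theorem, is studied in \cite{CLM} for boundary controls and a growth $\log^p$ with $p<3/2$.

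The proofs in \cite{MT20,MT22} compute the minimum of a majorant of the residual at each iteration, and then treat separately a damped phase and a Newton phase, as is usual for such methods (compare \cite{PT}). The main difficulty is to bound $\|y_k\|_{L^\infty(Q_T)}$, since every constant depends on this norm. In \cite{MT20} the constants are followed through both phases; in \cite{MT22} the iterates are confined to a ball whose radius is defined implicitly. Both papers obtain the linear estimate by duality from the observability inequality of \cite{Z}.

The purpose of this note is to prove these results, for the same algorithm, by a shorter route. If $r_k$ is the size of the $k$-th residual and $\rho_k:=1+\|y_k\|_{L^\infty(Q_T)}$, we check that
$$
\text{length of the $k$-th step}\ \le\ C\rho_k\,(r_k-r_{k+1}).
$$
It follows that $\rho_ke^{Cr_k}$ is nonincreasing, and then that the steps are summable. There are no phases to separate and no radius to find. Bounding a step by the decrease of a functional is a classical device \cite{Ca,AMA}, and the linear factor $\rho_k$ is the one in the Hadamard--L\'evy theorem (see \cite{DGZ}). What is added here is the observation that one trial step puts the algorithm of \cite{MT20} in this framework.

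Section \ref{sec:LS} recalls the algorithm and proves its convergence. Section \ref{sec:comments} compares our hypotheses with those of \cite{MT20,MT22}. The appendix proves the linear estimate by an explicit construction. The only results taken for granted are the textbook properties of the linear wave equation listed there.

We write $\|\cdot\|_p$ for the norm of $L^p(Q_T)$ and $\|\cdot\|_{2,q_T}$ for that of $L^2(q_T)$. Controls are extended by zero outside $q_T$.

\section{The least-squares method and its convergence}\label{sec:LS}

\subsection{The least-squares method}

The setting is that of \cite{MT20}. Let $\HH$ be the Hilbert space of pairs $\xi=(y,f)$ such that $y\in C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega))$, $y_{tt}-y_{xx}\in L^2(Q_T)$ and $f\in L^2(q_T)$, with
$$
\|\xi\|_\HH^2:=\|y\|_2^2+\|(y,y_t)(\cdot,0)\|_{\boldsymbol V}^2+\|y_{tt}-y_{xx}\|_2^2+\|f\|_{2,q_T}^2.
$$
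Let $\A$ be the closed affine subspace defined by the initial and final conditions in \eqref{wave}, and $\A_0$ the subspace where these data are zero. For $\xi\in\A$, put
$$
P(\xi):=y_{tt}-y_{xx}+g(y)-f1_\omega,\qquad E(\xi):=\tfrac12\|P(\xi)\|_2^2,\qquad r(\xi):=\sqrt{E(\xi)}.
$$
The controlled pairs are the zeros of $r$ in $\A$. The energy inequality and the embedding $H^1_0(\Omega)\subset L^\infty(\Omega)$ give $\|y\|_\infty\le C\|\xi\|_\HH$. Since $g\in C^1(\R)$, the maps $P$ and $r$ are therefore Lipschitz continuous on bounded subsets of $\A$.

We denote by $Z(\xi)=(Y,F)\in\A_0$ the solution of
\begin{equation}\label{direction}
Y_{tt}-Y_{xx}+g'(y)Y=F1_\omega+P(\xi)\quad\text{in }Q_T
\end{equation}
for which $\|F\|_{2,q_T}$ is least. By Proposition \ref{linear} in the appendix, it exists, is unique, and satisfies
\begin{equation}\label{cost}
\max\big(\|Y\|_\infty,\|Z(\xi)\|_\HH\big)\le C_1e^{C_2\sqrt{\|g'(y)\|_\infty}}\,r(\xi)\qquad\forall\xi\in\A,
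\end{equation}
with constants depending only on $\omega$ and $T$. From now on, $C_1,C_2$ are \emph{any} positive constants for which \eqref{cost} holds. By \eqref{hyp}, $\sqrt{\|g'(y)\|_\infty}\le\sqrt\alpha+\sqrt\beta\log(1+\|y\|_\infty)$, so the right-hand side of \eqref{cost} is at most $d(y)r(\xi)$, where
$$
d(y):=C_3(1+\|y\|_\infty)^\theta,\qquad C_3:=C_1e^{C_2\sqrt\alpha},\qquad\theta:=C_2\sqrt\beta.
$$
The first lemma is the Taylor estimate already used in \cite{MT20}.

\begin{lemma}\label{taylor}
Assume \eqref{hyp}. There is $L\ge0$ such that, for all $\xi=(y,f)\in\A$ and $\lambda\ge0$,
\begin{equation}\label{eq:taylor}
\big|\,r(\xi-\lambda Z(\xi))-|1-\lambda|\,r(\xi)\,\big|\le L\big(\lambda\,d(y)\,r(\xi)\big)^{1+s}.
\end{equation}
\end{lemma}
\textsc{Proof-} By \eqref{direction}, $P(\xi-\lambda Z(\xi))-(1-\lambda)P(\xi)=g(y-\lambda Y)-g(y)+\lambda g'(y)Y$. This is bounded pointwise by $[g']_s|\lambda Y|^{1+s}$, and $\|Y\|_\infty\le d(y)r(\xi)$. Hence $L=\sqrt T\,[g']_s$ is suitable. $\hfill\Box$

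\medskip
Again, $L$ may be any constant for which \eqref{eq:taylor} holds. Given $m\ge1$ and $\xi_0\in\A$, the algorithm defines $\xi_k=(y_k,f_k)\in\A$ by
\begin{equation}\label{algo}
\xi_{k+1}=\xi_k-\lambda_kZ(\xi_k),\qquad \lambda_k\in\operatorname*{argmin}_{\lambda\in(0,m]}E\big(\xi_k-\lambda Z(\xi_k)\big).
\end{equation}
If $r(\xi_k)>0$, the minimum over $[0,m]$ exists by continuity, and by \eqref{eq:taylor} it is not attained at $0$. Any minimizer may be chosen. If $r(\xi_k)=0$, then $Z(\xi_k)=0$ and we take $\lambda_k=1$.

\subsection{Strong convergence of the minimizing sequence}

We use the notation
$$
r_k:=r(\xi_k),\qquad\rho_k:=1+\|y_k\|_\infty,\qquad d_k:=C_3\rho_k^\theta,\qquad\kappa_k:=Ld_k^{1+s}r_k^s,
$$
and $q:=\min_{\lambda\in[0,1]}(1-\lambda+\kappa_0\lambda^{1+s})$, so that $0\le q<1$.

\begin{theorem}\label{main}
Let $g$ satisfy \eqref{hyp}, let $m\ge1$ and let $\xi_0\in\A$ be arbitrary. Assume one of the two conditions
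\begin{align}
&(2+1/s)\,C_2\sqrt\beta\le1,\tag{H1}\label{H1}\\
&\theta\le1\quad\text{and}\quad q^s(1+mC_3r_0)^{(1+s)\theta}\le1.\tag{H2}\label{H2}
\end{align}
Then the sequence \eqref{algo} converges in $\HH$ to a controlled pair $\overline\xi$ for \eqref{wave}, and $\lambda_k\to1$. Moreover, there is $C>0$ such that, for all $k\in\N$,
\begin{equation}\label{rate}
r_{k+1}\le Cr_k^{1+s},\qquad\|\overline\xi-\xi_{k+1}\|_\HH\le C\|\overline\xi-\xi_k\|_\HH^{1+s}.
\end{equation}
In particular, there is $k_0$ such that $\|\overline\xi-\xi_k\|_\HH\le C^{-1/s}\,2^{-(1+s)^{k-k_0}}$ for all $k\ge k_0$.
\end{theorem}

Condition \eqref{H1} involves neither the data nor the initial guess. Condition \eqref{H2} is included only to recover the explicit threshold $\beta^\star$ of \cite{MT20}; see Section \ref{sec:comments}.

The proof uses two consequences of \eqref{algo}. Since $\lambda_k$ does at least as well as any trial step $\lambda\in[0,1]$, Lemma \ref{taylor} gives
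\begin{equation}\label{descent}
r_{k+1}\le(1-\lambda+\kappa_k\lambda^{1+s})\,r_k\qquad\forall\lambda\in[0,1];
\end{equation}
in particular $(r_k)$ is nonincreasing. Since $\lambda_k\le m$, \eqref{cost} gives
\begin{equation}\label{step}
\rho_{k+1}-\rho_k\le m\,d_kr_k,\qquad\|\xi_{k+1}-\xi_k\|_\HH\le m\,d_kr_k.
\end{equation}

\begin{lemma}\label{keylemma}
Under the hypotheses of Theorem \ref{main}, there is $K>0$ such that
\begin{equation}\label{key}
d_kr_k\le K\rho_k\,(r_k-r_{k+1})\qquad\forall k\in\N.
\end{equation}
\end{lemma}
\textsc{Proof-} Assume \eqref{H1}, that is, $(2s+1)\theta\le s$. Fix $\delta\in(0,1]$ with $LC_3^{1+s}(\delta r_0)^s\le\frac12$, and try $\lambda:=\delta\rho_k^{\theta-1}\in(0,1]$. Then
$$
\kappa_k\lambda^s=LC_3^{1+s}(\delta r_k)^s\rho_k^{(2s+1)\theta-s}\le\tfrac12 .
$$
Thus \eqref{descent} yields $r_k-r_{k+1}\ge\frac\delta2\rho_k^{\theta-1}r_k$, which is \eqref{key} with $K=2C_3/\delta$.

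Assume \eqref{H2}. As in \cite{MT20}, we check that $\kappa_k$ does not increase. If $\kappa_k\le\kappa_0$, then $r_{k+1}\le qr_k$ by \eqref{descent} and $\rho_{k+1}\le(1+mC_3r_0)\rho_k$ by \eqref{step}, so $\kappa_{k+1}\le\kappa_k$ by \eqref{H2}. By induction, $r_{k+1}\le qr_k$ for all $k$. Since $d_k\le C_3\rho_k$, this gives \eqref{key} with $K=C_3/(1-q)$. $\hfill\Box$

\medskip\noindent
\textsc{Proof of Theorem \ref{main}-} By \eqref{step} and \eqref{key},
$$
\rho_{k+1}\le\rho_k\big(1+mK(r_k-r_{k+1})\big)\le\rho_k\,e^{mK(r_k-r_{k+1})},
$$
whence $\rho_k\le M:=\rho_0e^{mKr_0}$ for all $k$. Summing \eqref{key}, we obtain
$$
\sum_{n\ge k}d_nr_n\le KMr_k .
$$
Since $d_n\ge C_3$, we have $r_k\to0$. By \eqref{step}, $(\xi_k)$ converges to some $\overline\xi\in\A$, and
\begin{equation}\label{error}
\|\overline\xi-\xi_k\|_\HH\le mKM\,r_k.
\end{equation}
As $r$ is Lipschitz continuous on bounded sets, $r(\overline\xi)=0$ and $r_k\le C'\|\overline\xi-\xi_k\|_\HH$. So $\overline\xi$ is a controlled pair, and the error is comparable to $r_k$. The choice $\lambda=1$ in \eqref{descent} gives
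$$
r_{k+1}\le\kappa_kr_k\le L(C_3M^\theta)^{1+s}r_k^{1+s},
$$
and \eqref{rate} follows. The last assertion is obtained by iterating \eqref{rate} from an index $k_0$ with $C^{1/s}\|\overline\xi-\xi_{k_0}\|_\HH\le\frac12$. Finally, if $r_k>0$, \eqref{eq:taylor} with $\lambda=\lambda_k$ gives $|1-\lambda_k|\le r_{k+1}/r_k+m^{1+s}\kappa_k\le(1+m^{1+s})\kappa_k$, and $\kappa_k\to0$. $\hfill\Box$

\section{Additional comments}\label{sec:comments}

\textbf{1.} Condition \eqref{H1} reads $\beta\le s^2/(C_2^2(2s+1)^2)$. This is the threshold $\beta^0(s)$ of \cite{MT22}, with equality now allowed. In particular, if $[g']_s<\infty$ and $g'(x)/\log^2|x|\to0$ as $|x|\to\infty$, the algorithm converges for all data, all $m\ge1$ and all initial guesses.

\vspace{0.3cm}\noindent
\textbf{2.} The main theorem of \cite{MT20} assumes $\xi_0=(y^\star,f^\star)$ and $\beta<\beta^\star=\min(C_2^{-2},(\gamma^\star)^2)$. The constants $C_1,C_2$ are not specified there and may be enlarged. With $(2+1/s)C_2$ in place of $C_2$, that theorem is thus contained in the case \eqref{H1}.

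The case \eqref{H2} recovers it with $C_2$ unchanged. The number $\gamma^\star$ involves $\|g''\|_{L^\infty(\R)}$, so it is written in \cite{MT20} for $s=1$. Take for $C_1,C_2$ the constants of that paper, and for $L$ its bound $C\|g''\|_{L^\infty(\R)}$ for the Taylor remainder. We have $q=1-1/(4\kappa_0)$ if $2\kappa_0\ge1$ and $q=\kappa_0$ otherwise, so the definition of $\gamma^\star$ becomes
$$
\gamma^\star=\frac{-\log\max(q,1/2)}{2C_2\log(1+C_3r_0)} .
$$
Hence $\beta<\beta^\star$ means that $\theta<1$ and $\max(q,\frac12)(1+C_3r_0)^{2\theta}<1$, which implies \eqref{H2} for $m=1$. The computation leading to $\gamma^\star$ in \cite{MT20} bounds the step $\lambda_k$ by $1$. For $m>1$, we use the same formula with $C_1$ enlarged to $mC_1$. This can only increase $q$, and \eqref{H2} follows again.

\vspace{0.3cm}\noindent
\textbf{3.} The factor $2+1/s$ in \eqref{H1} comes from the exact line search, whose step may be much longer than the trial step. It disappears with the classical Armijo rule, where $\lambda_k$ is the largest $\lambda\in\{1,\frac12,\frac14,\dots\}$ such that $r(\xi_k-\lambda Z(\xi_k))\le(1-\lambda/2)r_k$. By Lemma \ref{taylor}, every $\lambda\le1$ with $\kappa_k\lambda^s\le\frac12$ passes this test. Assume only $\theta\le1$. The test gives $\lambda_kd_kr_k\le2C_3\rho_k(r_k-r_{k+1})$, whence $\rho_k\le\rho_0e^{2C_3r_0}$ as above. Then $(\kappa_k)$ is bounded, $\inf_k\lambda_k>0$, and \eqref{key} holds. This variant therefore converges to a controlled pair from any $\xi_0$ as soon as $\beta\le C_2^{-2}$. Since $\kappa_k\to0$, we have $\lambda_k=1$ for large $k$, and the order is again $1+s$.

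\section{Appendix: controls for the linearized wave equation}

We use the following standard facts (see \cite[Chapter 3, Section 8]{LiMa} and \cite[Section 7.2]{Ev}). Let $I$ be a bounded interval, $a\in L^\infty(I\times(0,S))$ and $h\in L^2(I\times(0,S))$. The Dirichlet problem for
$$
w_{\tau\tau}-w_{\sigma\sigma}+aw=h,\qquad(\sigma,\tau)\in I\times(0,S),
$$
with Cauchy data in $H^1_0(I)\times L^2(I)$, has a solution in $C([0,S];H^1_0(I))\cap C^1([0,S];L^2(I))$. It is unique in $L^2(0,S;H^1_0(I))\cap H^1(0,S;L^2(I))$, satisfies the energy identity, and propagates at speed at most one.

Suppose that the Cauchy data vanish. Let $\mu:=\sqrt{1+\|a\|_{L^\infty}}$ and $N(\tau):=\int_I(w_\tau^2+w_\sigma^2+\mu^2w^2)\,d\sigma$. Then
$$
N'=2\int_I\big(h+(\mu^2-a)w\big)w_\tau\,d\sigma\le\|h(\cdot,\tau)\|_{L^2(I)}^2+(1+2\mu)N,
$$
and therefore
\begin{equation}\label{energy}
\sup_{[0,S]}N\le e^{(1+2\mu)S}\,\|h\|_{L^2(I\times(0,S))}^2.
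\end{equation}

The next proposition is known: it is deduced in \cite{MT20} from \cite{Z}, where the roles of $x$ and $t$ are already exchanged in the energy estimate. We prove it by gluing forward, backward and sidewise solutions, a technique from the control of first-order hyperbolic systems \cite{LR,ACO,HO}.

\begin{prop}\label{linear}
Let $A\in L^\infty(Q_T)$ and $B\in L^2(Q_T)$. The equation
\begin{equation}\label{lin}
\mathcal LY:=Y_{tt}-Y_{xx}+AY=F1_\omega+B\quad\text{in }Q_T
\end{equation}
has solutions $(Y,F)\in\A_0$. Exactly one of them minimizes $\|F\|_{2,q_T}$, and it satisfies, for some $C=C(\omega,T)$,
$$
\|Y\|_\infty+\|(Y,F)\|_\HH\le Ce^{C\sqrt{\|A\|_\infty}}\|B\|_2 .
$$
\end{prop}
\textsc{Proof-} We write $X\lesssim X'$ for $X\le Ce^{C\sqrt{\|A\|_\infty}}X'$ with $C=C(\omega,T)$. Fix $\varepsilon\in(0,l_2-l_1)$ such that $\max(l_1,1-l_2)+2\varepsilon<T/2$.

\emph{Cut-off in time.} Let $u$ and $v$ solve $\mathcal Lu=\mathcal Lv=B$ and vanish on $\Sigma_T$, with zero Cauchy data at $t=0$ and at $t=T$ respectively. Let $\eta(t)$ be smooth, equal to $1$ for $t\le T/2-\varepsilon$ and to $0$ for $t\ge T/2+\varepsilon$. Then $U:=\eta u+(1-\eta)v$ has zero Cauchy data at both ends, and
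$$
\mathcal LU=B+R,\qquad R:=2\eta'(u-v)_t+\eta''(u-v).
$$
The error $R$ vanishes for $|t-T/2|>\varepsilon$, and $\|R\|_2\lesssim\|B\|_2$ by \eqref{energy}.

\emph{Cut-off in space.} We now remove $R$ outside $\omega$. For $i=0,1$, solve $\mathcal Lw^i=R$ in $Q_T$ with $x$ as the evolution variable, zero Cauchy data at $x=i$, and Dirichlet conditions at $t=0$ and $t=T$. By \eqref{energy}, $\|w^i\|_{H^1(Q_T)}\lesssim\|B\|_2$. By finite speed of propagation,
$$
w^i(x,t)=0\quad\text{if}\quad|t-T/2|>\varepsilon+|x-i|.
$$
Take smooth functions $\chi_0(x)$ and $\chi_1(x)$ such that
$$
\chi_0=1\text{ on }[0,l_1],\quad\chi_0=0\text{ on }[l_1+\varepsilon,1],\qquad\chi_1=0\text{ on }[0,l_2-\varepsilon],\quad\chi_1=1\text{ on }[l_2,1].
$$
The function $W:=\chi_0w^0+\chi_1w^1\in H^1(Q_T)$ vanishes on $\Sigma_T$ and, by the choice of $\varepsilon$, near $t=0$ and $t=T$. Moreover,
$$
\mathcal L(U-W)=B+G,\qquad G:=(1-\chi_0-\chi_1)R+\sum_{i=0}^1\big(2\chi_i'w^i_x+\chi_i''w^i\big).
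$$
The function $G$ vanishes outside $q_T$, and $\|G\|_2\lesssim\|B\|_2$. Since $\mathcal LW\in L^2(Q_T)$, the uniqueness recalled above shows that $W\in C([0,T];H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega))$. Thus $(U-W,G)$ belongs to $\A_0$ and solves \eqref{lin}.

\emph{The control of least norm.} By \eqref{energy}, the solution $Y$ of \eqref{lin} with zero initial and boundary data depends continuously on $F$. The controls $F$ for which $(Y,F)\in\A_0$ thus form a closed affine subspace of $L^2(q_T)$, which contains $G$. Its unique element of least norm satisfies $\|F\|_{2,q_T}\le\|G\|_2\lesssim\|B\|_2$. Then \eqref{energy} gives $\|Y\|_\infty\le\sup_t\|Y_x(\cdot,t)\|_{L^2(\Omega)}\lesssim\|B\|_2$. Since $\|A\|_\infty\lesssim1$, we also get $\|Y_{tt}-Y_{xx}\|_2=\|F1_\omega+B-AY\|_2\lesssim\|B\|_2$, and the estimate follows. $\hfill\Box$

\medskip
The set $\A$ is not empty: it contains $(y,0)$, where $y$ is obtained by gluing with $\eta$ the free waves with data $(u_0,u_1)$ at $t=0$ and $(z_0,z_1)$ at $t=T$. Subtracting the pair given by Proposition \ref{linear} for $A=0$ and $B=y_{tt}-y_{xx}$ produces a controlled pair for $g=0$. The initial guess $(y^\star,f^\star)$ is therefore well defined.

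\end{document}
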